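\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\HFL}{HFL}
\DeclareMathOperator{\CFL}{CFL}
\DeclareMathOperator{\HL}{HL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lk}{lk}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
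\newcommand{\Ss}{\mathcal{S}}

\title[Floer homology of algebraic links]{A short proof of the Gorsky--N\'emethi theorem on the Floer homology of algebraic links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorsky and N\'emethi proved that four homologies attached to a plane curve singularity agree:
(a) the Heegaard Floer homology of its link, (b) its local lattice homology, (c) the cohomology of
certain projective arrangement complements, and (d) a deformed Orlik--Solomon homology. Their ranks are given
by the motivic Poincar\'e series. We give a short proof. The link Floer complex and the chain
complex of the projectivized local algebra carry filtrations whose homology follows the same pattern,
and one induction computes the graded pieces of every complex with this pattern.
The argument needs no spectral sequence, no theorem of Orlik--Solomon theory, and no inversion formula
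for the Hilbert series.
\end{abstract}

\maketitle

\section{Introduction}

Many invariants of the link of a plane curve singularity can be read from the orders of vanishing of
functions along the branches. The model result is due to Campillo, Delgado and Gusein-Zade \cite{CDG}:
each coefficient of the Alexander polynomial is the Euler characteristic of a projectivized space of functions
with prescribed orders. Gorsky and N\'emethi \cite{GN15} lifted this equality to homology.
They showed that, in each Alexander grading, the following agree:
\begin{itemize}
\item[(a)] the link Floer homology $\HFL^-$;
\item[(b)] the local lattice homology of the Hilbert function;
\item[(c)] the cohomology of the projectivized space of functions, which is the complement of a hyperplane arrangement;
\item[(d)] the homology of a deformed Orlik--Solomon complex of this arrangement.
\end{itemize}

This note gives a shorter proof. It rests on the observation that {\it (a) and (c) are two instances of
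one computation}. Each is the homology of a graded piece of a filtered complex. In both cases a
filtration level has the homology of a projective space, in degrees prescribed by the Hilbert function. We show that
this information alone determines the graded pieces, and that the answer is (b).

Section \ref{s:HF} lists what we quote from Floer theory, and section \ref{s:Hil} matches the Floer gradings with
the Hilbert function. The computation itself is in section \ref{s:cubes}. It is applied to arrangements in section
\ref{s:arr} and to links in section \ref{s:main}. Section \ref{s:ex} contains an example.

\subsection{}
We keep most of the notation of \cite{GN15}. Let $C=C_1\cup\dots\cup C_r\subset(\BC^2,0)$ be a reduced curve germ,
with normalizations $\gamma_i:(\BC,0)\to (C_i,0)$ and link $L=L_1\cup\dots\cup L_r$.
Put $K_0=\{1,\dots,r\}$. For $K\subset K_0$ let $e_K=\sum_{i\in K}e_i\in\BZ^r$, and let $e=e_{K_0}$.
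The symbol $\preceq$ denotes the coordinatewise order. Floer homology has coefficients in $\BF=\BF_2$,
as it does in the rigorous form of the results of \cite{GN15} (see the remark on coefficients there).
All other homology is integral.

\subsection{The invariants}\label{ss:inv}
Let $\Oo=\Oo_{\BC^2,0}$. For $v\in\BZ^r$ set
$$J(v)=\{f\in\Oo:\ \ord (f\circ\gamma_i)\ge v_i\ \text{for all } i\},\qquad h(v)=\dim\Oo/J(v).$$
The coefficients of the motivic Poincar\'e series \cite{CDG07} and of the Poincar\'e series are
$$\pi_v(q)=\frac1{1-q}\sum_{K\subset K_0}(-1)^{|K|}q^{h(v+e_K)},\qquad
\pi_v=\pi_v(1)=\sum_{K\subset K_0}(-1)^{|K|-1}h(v+e_K).$$

Fix $v$. Put $V=J(v)/J(v+e)$ and $V_i=J(v+e_i)/J(v+e)$, and define
$$\Hh(v)=V\setminus\bigcup_iV_i,\qquad \BP\Hh(v)=\Hh(v)/\BC^*,\qquad \rho(K)=h(v+e_K)-h(v).$$
The space of functions with orders exactly $v$ is the product of $\Hh(v)$ with the vector space $J(v+e)$,
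so the two spaces are $\BC^*$--equivariantly homotopy equivalent.
The semigroup $\Ss$ of $C$ is the set of $v$ with $\Hh(v)\ne\emptyset$.
A set $K$ is {\it independent} if $\rho(K)=|K|$.

Let $\Ee$ be the exterior algebra over $\BZ$ on $z_1,\dots,z_r$, with monomials $z_K$ of degree $|K|$. Let
$\partial$ be its odd derivation with $\partial z_i=1$, and write
$\partial z_K=\sum_{i\in K}\epsilon_{i,K}\,z_{K\setminus i}$. The {\it Orlik--Solomon algebra} $\Aa$ is the quotient of $\Ee$ by the ideal
generated by the $\partial z_K$ with $K$ dependent. The {\it deformed complex} is $\Ee[U]$, graded by $|K|$, with
$$\partial_Uz_K=\sum_{i\in K}\epsilon_{i,K}\,U^{\rho(K)-\rho(K\setminus i)}z_{K\setminus i}.$$
Setting $U=0$ gives a differential $\partial_0$ on $\Ee$.

The {\it local lattice complex} $\gr_v\Ll^-$ is freely generated over $\BZ[U]$ by the cubes $\square(v,K)$ with
vertices $v+e_M$, $M\subset K$. Its differential is $\partial_U$, with $\square(v,K)$ in place of $z_K$.
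It is graded by
$$\deg U^m\square(v,K)=|K|-2h(v+e_K)-2m,$$
and its homology is denoted by $\HL^-(v)$.

\subsection{The main theorem}
The groups $\HFL^-(L,v)$ and the complexes $A^-(v)$ are recalled in \ref{ss:review}.

\begin{theorem}[Gorsky--N\'emethi]\label{th:main}
The following hold for every $v\in\BZ^r$.
\begin{enumerate}
\item There are free abelian groups $N_p$ of finite rank such that, for all $p\in \BZ$,
\begin{gather*}
\HL^-_{-2h(v)-p}(v)\simeq H_p(\Ee[U],\partial_U)\simeq H^p(\BP\Hh(v))\simeq N_p,\\
\HFL^-_{-2h(v)-p}(L,v)\simeq N_p\otimes\BF .
\end{gather*}
\item Their ranks $b_p$ satisfy $\sum_pb_p(-q)^p=q^{-h(v)}\pi_v(q)$. They all vanish if and only if $v\notin\Ss$.
\item $U$ acts by zero on $\HL^-(v)$. Every class of degree $-2h(v)-p$ is represented by an integral combination
of cubes $\square(v,K)$ with $|K|=\rho(K)=p$.
\item As graded groups, $H_*(\Ee,\partial_0)\simeq\Aa\simeq H^*(\Hh(v))$ and
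$H_*(\Ee[U],\partial_U)\simeq\ker(\partial|_\Aa)$.
\item $H_*(A^-(v))\simeq\BF[U]$ is generated in degree $-2h(v)$, and the spectral sequence of \cite{GN15} from lattice
homology to $\HFL^-(L,v)$ collapses at $E^2$.
\end{enumerate}
\end{theorem}

\subsection{Relation with earlier work}
The proof in \cite{GN15} joins (a) to (b) by a spectral sequence. It joins (d) to (c) by a series of lemmas on
$\partial_0$ and $\partial-\partial_0$, a second spectral sequence, and the theorem of Orlik and Solomon \cite{OrSo}.
That analysis places the lattice homology on a line of bidegrees, which forces the first spectral sequence to collapse.
Here Lemma \ref{lem:key} and Theorem \ref{th:cube} replace all of these steps. The collapse and the additive form of the
Orlik--Solomon theorem become corollaries.

We assume no statement of \cite{GN15}. Apart from textbook topology, we quote only (F1)--(F4) in \ref{ss:review}
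and Theorem \ref{th:CDG}, all of which are also inputs of the original proof. We do take several ideas from \cite{GN15}:
the iterated cone, Lemma \ref{lem:g}, the line of degrees, and the plan of recognizing $h$ through
Euler characteristics of sublinks.

The tools of section \ref{s:cubes} are classical. Lemma \ref{lem:key} is a deletion--restriction induction
(cf.\ \cite{OT}), and its special case Theorem \ref{th:cube}(a) is a form of Folkman's theorem \cite{Folkman}.
Truncation is the standard way to use a gap in degrees. For projective arrangements, a description like the one in
\ref{ss:proj} goes back to Goresky and MacPherson \cite{GM}; see also \cite{ZZ,BE}.
What we add is to run the induction for arbitrary cubes of complexes, so that it treats links and arrangements at once.

Borodzik, Liu and Zemke \cite{BLZ} gave another proof that (a) equals (b). They deduce it from a much stronger
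theorem, the formality of the full Floer complex of a plumbed $L$--space link, which they prove by constructing an
$A_\infty$--equivalence with a lattice complex of the plumbing graph. Formality fails for general $L$--space links
\cite{HSZ}. We do not use these results.

\section{Heegaard Floer link homology}\label{s:HF}

\subsection{Review}\label{ss:review}
The complex $\CFL^-(L)$ of \cite{OS08} is free and finitely generated over $\BF[U_1,\dots,U_r]$, with $\deg U_i=-2$.
Its monomials $U_1^{m_1}\cdots U_r^{m_r}\mathbf x$ form an $\BF$--basis, and each has an Alexander grading $s$, in the
usual symmetric normalization. We use instead the coordinate
$$v=l/2-s\in\BZ^r,\qquad l_i=2\delta(C_i)+\sum_{j\ne i}\lk(L_i,L_j),$$
where $\delta(C_i)$ is the delta invariant. Thus $U_i$ raises $v$ by $e_i$.
The monomials of grading $\succeq v$ span a subcomplex $A^-(v)$, and
$$\HFL^-(L,v)=H_*\Big(A^-(v)\Big/\sum_iA^-(v+e_i)\Big).$$
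By finite generation, $A^-(v)$ is independent of $v_i$ for $v_i\ll0$, and it equals $\CFL^-(L)$ when all $v_i\ll 0$.

Let $\Delta$ be the symmetrized Alexander polynomial of $L$. Set $R(t)=t^{(l-e)/2}\Delta(t)$ if $r>1$, and
$R(t)=t^{l/2}\Delta(t)/(1-t)$ if $r=1$. We quote four facts; the conventions are those collected in \cite[Section 3.1]{BG}.

\begin{itemize}
\item[(F1)] All the $U_i$ induce the same operator $U$ on $H_*(A^-(v))$, and $H_*(\CFL^-(L))=\BF[U]$ with $1$ in degree $0$
\cite{OS08,MO}.
\item[(F2)] $H_*(A^-(v))$ is a free $\BF[U]$--module of rank one. Indeed, it is the Floer homology of a large
surgery on $L$ in one ${\rm spin}^c$--structure \cite{MO}, and such surgeries are $L$--spaces \cite[Theorem 2]{GN16}.
\item[(F3)] If $r>1$ and $v_j\ll0$, then $H_*(A^-(v))$ is isomorphic, with its grading, to the corresponding group of
$L\setminus L_j$ at the point $(v_i)_{i\ne j}$ \cite[Proposition 7.1]{OS08}.
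(Deleting $L_j$ lowers both $s_i$ and $l_i/2$ by $\lk(L_i,L_j)/2$, so $v_i$ does not change.)
\item[(F4)] $\sum_v\chi(\HFL^-(L,v))\,t^v=\pm R(t)$ \cite[Proposition 9.2]{OS08}.
\end{itemize}

Call a family of subcomplexes $X(u)$ of a given complex {\it monomial} if each is spanned by a subset of one fixed basis and
$X(u)\cap X(u')=X(\max\{u,u'\})$. The $A^-(u)$ form such a family. Put $Q(u,K)=X(u)/\sum_{i\in K}X(u+e_i)$.
In a monomial family intersections distribute over sums. Hence for $i\notin K$ there is an exact sequence
\begin{equation}\label{eq:Q}
0\to Q(u+e_i,K)\to Q(u,K)\to Q(u,K\cup i)\to0 .
\end{equation}

\subsection{The weight function}

\begin{lemma}\label{lem:g}
The inclusion $A^-(v)\subset\CFL^-(L)$ identifies $H_*(A^-(v))$ with an ideal $U^{g(v)}\BF[U]$. One has
$g(v+e_i)-g(v)\in\{0,1\}$ and
$$\chi(\HFL^-(L,v))=\sum_{K\subset K_0}(-1)^{|K|-1}g(v+e_K).$$
\end{lemma}

\begin{proof}
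The operator $U_i$ on $A^-(v)$ factors through $A^-(v+e_i)$. By (F1), the image of
$H_*(A^-(v+e_i))\to H_*(A^-(v))$ therefore contains $U\cdot H_*(A^-(v))$. By (F2) this map is injective, with
cokernel of dimension at most one. Composing such maps gives the first two claims.
In particular, the homology of $Q(v,\{1\})$ has dimension $g(v+e_1)-g(v)$ and lies in even degree.
Now add the indices $2,\dots,r$ one at a time, using \eqref{eq:Q}.
\end{proof}

\section{The Hilbert function and the weight function}\label{s:Hil}

\subsection{The Hilbert function}
The subspace $J(u+e_i)$ is the kernel of a linear form on $J(u)$, namely a Taylor coefficient of $f\circ\gamma_i$.
Also, $J(u+e_M+e_i)=J(u+e_M)\cap J(u+e_i)$ for $i\notin M$. These two remarks give:
\begin{itemize}
\item[(H1)] $h(u+e_i)-h(u)\in\{0,1\}$;
\item[(H2)] if $h(u+e_i)=h(u)$, then $h(u+e_M+e_i)=h(u+e_M)$ for all $M\not\ni i$.
\end{itemize}
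A complex vector space is not a finite union of proper subspaces, so $v\in\Ss$ exactly when $\rho(\{i\})=1$ for all $i$.

If $u_j\le0$, the $j$-th condition defining $J(u)$ is empty. Then $h(u)$ is the Hilbert function of the curve with $C_j$ deleted.
It follows that $\pi_u=0$ unless $u\succeq0$. Moreover $\pi_0=1$, since $J(0)=\Oo$ and $J(e_K)$ is the maximal ideal for $K\neq\emptyset$.

\begin{theorem}[\cite{CDG}]\label{th:CDG}
$\sum_v\pi_vt^v=\pm R(t)$.
\end{theorem}

In \cite{CDG} the Alexander polynomial is normalized to be a polynomial with constant term $1$. Its center of symmetry is then
$(l-e)/2$ for $r>1$ and $l/2$ for $r=1$ \cite{EN,CDK}, which gives the form above.

\subsection{Comparison of the two functions}

\begin{proposition}\label{prop:gh}
$g=h$.
\end{proposition}

\begin{proof}
Let $f=g-h$, and argue by induction on $r$. There is $n>0$ such that $f(v)=0$ whenever some $v_j\le-n$. For $r=1$ this follows from (F1),
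and for $r>1$ from (F3) and the inductive hypothesis.
By Lemma \ref{lem:g}, (F4) and Theorem \ref{th:CDG}, there is a sign $\varepsilon$ with
$$\sum_K(-1)^{|K|-1}f(u+e_K)=(\varepsilon-1)\pi_u\qquad\text{for all }u.$$
Given $v\succeq -ne$, sum this over $-ne\preceq u\preceq v-e$. The left side telescopes in each coordinate, and we get
$$(-1)^{r-1}f(v)=(\varepsilon-1)\sum_{0\preceq u\preceq v-e}\pi_u .$$
In particular $f(e-e_1)=0$ and $|f(e)|=1-\varepsilon$. But $g$ and $h$ both grow by $0$ or $1$ along an edge, so
$|f(e)-f(e-e_1)|\le1$. Hence $\varepsilon=1$ and $f=0$.
\end{proof}

\section{Cubes of complexes and lattice homology}\label{s:cubes}

From now on $v$ is fixed, and $B=\{v+e_K:K\subset K_0\}$. In \ref{ss:cubes} and \ref{ss:trunc} we use only the properties (H1) and (H2) of $h$.

\subsection{Adapted cubes}\label{ss:cubes}
A {\it cube} $X$ consists of chain complexes $X(u)$ of abelian groups, for $u\in B$, and commuting chain maps
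$\iota:X(u+e_i)\to X(u)$ along the edges. When $u$ and $u+e_K$ lie in $B$, put
\begin{gather*}
T_X(u,K)=\bigoplus_{M\subset K}z_M\otimes X(u+e_M),\\
D(z_M\otimes x)=\sum_{i\in M}\epsilon_{i,M}\,z_{M\setminus i}\otimes\iota x+(-1)^{|M|}z_M\otimes dx,
\end{gather*}
with $\deg (z_M\otimes x)=|M|+\deg x$. We abbreviate $T_X=T_X(v,K_0)$.
This construction is exact in $X$. Separating the terms that contain $z_i$ shows that, for $i\notin K$,
\begin{equation}\label{eq:cone}
T_X(u,K\cup i)={\rm Cone}\big(T_X(u+e_i,K)\to T_X(u,K)\big).
\end{equation}
If $X$ is a monomial family, then projection to the summand $M=\emptyset$ gives a quasi-isomorphism
\begin{equation}\label{eq:TQ}
T_X\to X(v)\Big/\sum_iX(v+e_i).
\end{equation}
Indeed, $T_X(u,K)\to Q(u,K)$ is a quasi-isomorphism by induction on $|K|$, by \eqref{eq:Q}, \eqref{eq:cone} and the five lemma.

\begin{definition}
A cube $X$ is {\it adapted} if
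\begin{itemize}
\item[(A1)] $H_n(X(u))=0$ unless $n=-2k$ for an integer $k\ge h(u)$;
\item[(A2)] $\iota:H_{-2k}(X(u+e_i))\to H_{-2k}(X(u))$ is an isomorphism for $k\ge h(u+e_i)$.
\end{itemize}
An integer $k$ is a {\it level} of $X$ if $H_{-2k}(X(u))\ne0$ for some $u\in B$.
\end{definition}

\begin{lemma}\label{lem:key}
Let $X$ be adapted and $K\ne\emptyset$. If $H_n(T_X(u,K))\ne0$, then $n=-h(u)-k$ for some level $k$ of $X$.
\end{lemma}

\begin{proof}
We use induction on $|K|$. Choose $i\in K$ and put $K'=K\setminus i$.

Suppose that $h(u+e_i)=h(u)$. By (H2), (A1) and (A2), the maps $X(u+e_M+e_i)\to X(u+e_M)$ with $M\subset K'$
are quasi-isomorphisms. So is the map $T_X(u+e_i,K')\to T_X(u,K')$, and its cone $T_X(u,K)$ is acyclic.

Otherwise $h(u+e_i)=h(u)+1$. If $K'=\emptyset$, then by (A1) and (A2) the only homology of the cone is
$H_{-2h(u)}(X(u))$, in degree $-2h(u)$. This is the claim, with $k=h(u)$. If $K'\ne\emptyset$, then \eqref{eq:cone} gives an exact sequence
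$$H_n(T_X(u,K'))\to H_n(T_X(u,K))\to H_{n-1}(T_X(u+e_i,K')).$$
By induction, the left group vanishes unless $n=-h(u)-k$ for a level $k$. The right group vanishes unless
$n-1=-(h(u)+1)-k$ for a level $k$. These are the same condition.
\end{proof}

\subsection{Truncation}\label{ss:trunc}
For $p\in\BZ$ let $\Lambda_p$ be the subcomplex of $(\Ee,\partial)$ spanned by the $z_K$ with $\rho(K)\le p$, and put
$$N_p=H_p(\Lambda_p).$$
Then $N_p=0$ for $p<0$. Also $N_p=0$ for $p\ge\rho(K_0)$, because multiplication by $z_1$ contracts $(\Ee,\partial)$.

\begin{theorem}\label{th:cube}
(a) The group $N_p$ is free, and $H_j(\Lambda_p)=0$ for $j\ne p$.

(b) For every adapted cube $X$ and every $p$ there is a natural isomorphism
$$H_{-2h(v)-p}(T_X)\simeq N_p\otimes H_{-2h(v)-2p}(X(v)).$$
\end{theorem}

\begin{proof}
Put $k=h(v)+p$ and $n=-h(v)-k=-2h(v)-p$.

(a) Given an abelian group $G$, let $G_k$ be the cube which is $G$, placed in degree $-2k$, at the points with $h(u)\le k$,
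and zero at the other points. The maps between copies of $G$ are identities. This cube is adapted and has no level other than $k$.
Moreover, $T_{G_k}$ is $\Lambda_p\otimes G$ with degrees lowered by $2k$. By Lemma \ref{lem:key}, the homology of
$\Lambda_p\otimes G$ is concentrated in degree $n+2k=p$. Taking $G=\BZ$ gives the vanishing. Taking $G=\BZ/m$ shows, by universal
coefficients, that $N_p$ has no torsion. It also follows that $H_n(T_{G_k})=N_p\otimes G$ for all $G$.

(b) Let $G=H_{-2k}(X(v))$. By (A1) and (A2), the cube $u\mapsto H_{-2k}(X(u))$ is $G_k$.
Let $Y(u)\subset X(u)$ consist of all chains of degree $>-2k$ and the cycles of degree $-2k$.
Taking the class of such a cycle defines a surjection $Y\to G_k$. We obtain exact sequences of cubes
$$0\to Y\to X\to X''\to0,\qquad 0\to X'\to Y\to G_k\to0 .$$
The homology of $X'$ is that of $X$ in degrees $>-2k$, and zero elsewhere. The homology of $X''$ is that of $X$ in degrees $<-2k$,
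and zero elsewhere. So both cubes are adapted, the levels of $X'$ are $<k$, and the levels of $X''$ are $>k$.
By Lemma \ref{lem:key}, $H_*(T_{X'})$ lies in degrees $>n$ and $H_*(T_{X''})$ lies in degrees $<n$.
The two long exact sequences now give
\[
H_n(T_X)\xleftarrow{\ \simeq\ }H_n(T_Y)\xrightarrow{\ \simeq\ }H_n(T_{G_k})=N_p\otimes G.\qedhere
\]
\end{proof}

\subsection{Local lattice homology}

\begin{corollary}\label{cor:lattice}
One has $\HL^-_{-2h(v)-p}(v)\simeq H_p(\Ee[U],\partial_U)\simeq N_p$, and $U$ acts by zero on these homologies.
Part (2) of Theorem \ref{th:main} holds.
\end{corollary}

\begin{proof}
Send $U^mz_K$, or $U^m\square(v,K)$, to $z_K\in\Lambda_{m+\rho(K)}$. This identifies both complexes with $\bigoplus_p\Lambda_p$.
An element $z_K\in\Lambda_p$ has degree $|K|$ in $\Ee[U]$ and degree $|K|-2h(v)-2p$ in $\gr_v\Ll^-$.
Theorem \ref{th:cube}(a) gives the isomorphisms. The operator $U$ is the inclusion $\Lambda_p\subset\Lambda_{p+1}$, and $H_p(\Lambda_{p+1})=0$.

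The Euler characteristic of $\Lambda_p$ is $(-1)^pb_p=\sum_{\rho(K)\le p}(-1)^{|K|}$. Hence
$$\sum_pb_p(-q)^p=\sum_K(-1)^{|K|}\frac{q^{\rho(K)}}{1-q}=q^{-h(v)}\pi_v(q).$$
If $v\in\Ss$, then $\Lambda_0=\BZ$ and $b_0=1$. If $v\notin \Ss$, then $\rho(\{i\})=0$ for some $i$, and by (H2) the terms
$K$ and $K\cup i$ cancel in pairs.
\end{proof}

\section{Hyperplane arrangements}\label{s:arr}

\subsection{The projective complement}\label{ss:proj}

\begin{proposition}\label{prop:proj}
$H^p(\BP\Hh(v))\simeq N_p$ for all $p$.
\end{proposition}

\begin{proof}
Let $d=\dim V=\rho(K_0)$. If $d=0$, both sides vanish, so assume $d>0$.
The subspace $V_K=\bigcap_{i\in K}V_i$ has codimension $\rho(K)$ in $V=V_\emptyset$.
Triangulate $\BP V$ so that every $\BP V_i$ is a subcomplex. Let $X(v+e_K)$ be the simplicial chain complex
of $\BP V_K$, with degrees lowered by $2(h(v)+d-1)$. This is a monomial family.

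The homology of $X(u)$ is $\BZ$ in the degrees $-2k$ with $h(u)\le k\le h(v)+d-1$, and zero in all other degrees.
A linear inclusion of projective spaces is an isomorphism on homology up to the top degree of the smaller space.
So $X$ is adapted. Since $N_p=0$ unless $0\le p\le d-1$, Theorem \ref{th:cube}(b) and \eqref{eq:TQ} give
$$N_p\simeq H_{-2h(v)-p}(T_X)\simeq H_{2(d-1)-p}\Big(\BP V,\ \bigcup_i\BP V_i\Big).$$
The last group is $H^p(\BP\Hh(v))$ by Lefschetz duality \cite[\S 70]{Munkres}.
\end{proof}

\subsection{The Orlik--Solomon algebra}

\begin{proposition}\label{prop:OS}
Parts (3) and (4) of Theorem \ref{th:main} hold.
\end{proposition}

\begin{proof}
We have $(\Ee,\partial_0)=\bigoplus_p\Lambda_p/\Lambda_{p-1}$. By Theorem \ref{th:cube}(a) and the long exact sequence,
$\Lambda_p/\Lambda_{p-1}$ has homology only in degree $p$, and
\begin{equation}\label{eq:OS}
0\to N_p\to H_p(\Lambda_p/\Lambda_{p-1})\xrightarrow{\ \partial\ }N_{p-1}\to0
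\end{equation}
is exact. We claim that the middle group is $\Aa_p$.

Since $\rho(K)\le|K|$, the complex $\Lambda_p/\Lambda_{p-1}$ begins in degree $p$. Its $p$-th homology is therefore spanned by the independent
monomials of degree $p$. The relations are the independent parts of the $\partial z_K$ with $|K|=p+1$ and $\rho(K)=p$.
On the other hand, let $\Jj$ be the ideal spanned by the dependent monomials. The identity
$z_i\wedge\partial z_K=z_K-\partial(z_i\wedge z_K)$ shows that $\Aa=\Ee/(\Jj+\partial\Jj)$.
If $|K|=p+1$ and $\rho(K)<p$, then $\partial z_K\in\Jj$ gives no new relation. So $\Aa_p$ has the same presentation, which proves the claim.

Thus $H_*(\Ee,\partial_0)\simeq\Aa$. By \eqref{eq:OS}, $N_p=\ker(\partial:\Aa_p\to\Aa_{p-1})$, and $\Aa_p$ is free of rank $b_p+b_{p-1}$.
The group $H^p(\Hh(v))$ is free of the same rank, by Proposition \ref{prop:proj} and the splitting
$\Hh(v)\simeq\BC^*\times\BP\Hh(v)$ given by an equation of $V_1$. This proves (4).

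Finally, \eqref{eq:OS} shows that $N_p$ is spanned by the cycles $\partial z_K$ with $K$ independent and $|K|=p+1$.
Each term of such a cycle is an independent monomial of degree $p$, so it carries no power of $U$.
Together with Corollary \ref{cor:lattice}, this proves (3).
\end{proof}

\begin{remark}
Sections \ref{s:cubes} and \ref{s:arr} apply to any nonempty central arrangement of complex hyperplanes. One divides by the common intersection
of the hyperplanes and takes for $h(v+e_K)$ the codimension of the intersection of those indexed by $K$.
\end{remark}

\section{Floer homology of algebraic links}\label{s:main}

\subsection{Proof of Theorem \ref{th:main}}
By Lemma \ref{lem:g} and Proposition \ref{prop:gh}, $H_*(A^-(u))=U^{h(u)}\BF[U]$, and the inclusions of complexes induce the inclusions
of these ideals. So the cube $A^-$ is adapted, and $H_{-2h(v)-2p}(A^-(v))=\BF$ for $p\ge0$.
Theorem \ref{th:cube}(b) and \eqref{eq:TQ} give
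$$\HFL^-_{-2h(v)-p}(L,v)\simeq N_p\otimes\BF .$$
With Corollary \ref{cor:lattice} and Propositions \ref{prop:proj} and \ref{prop:OS}, this proves (1)--(4) and the first half of (5).

The spectral sequence in (5) is that of $T_{A^-}$ filtered by the degree $|M|$ of $z_M$. Its $E^1$ page is $\gr_v\Ll^-\otimes\BF$.
Its $E^2$ page thus has dimension $\sum_pb_p$, which is already the dimension of the limit. So all later differentials vanish. \qed

\begin{remark}
The isomorphism also describes the maps $U_i:\HFL^-(L,v)\to\HFL^-(L,v+e_i)$. We may assume $v\in\Ss$, since otherwise the source is zero.
Then $h(v+e_i)=h(v)+1$, and by (H1) the complex $\Lambda_p$ at $v$ is contained in the complex $\Lambda_p$ at $v+e_i$.
The chain map $U_i$ sends the truncation at $k$ to the truncation at $k+1$, and on homology it sends $U^k$ to $U^{k+1}$.
Hence $U_i$ is induced by this inclusion. That the action depends only on $h$ was suggested in \cite{GN15}, and it also follows from \cite{BLZ}.
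\end{remark}

\section{Example. Lines through the origin}\label{s:ex}

\subsection{}
Let $C$ be the union of $r\ge2$ distinct lines, so that $L$ is the torus link $T(r,r)$, and take $v=e$.
Then $h(v)=1$, $V$ is the plane of linear forms, and $\rho(K)=\min\{|K|,2\}$. Hence
$$\Lambda_0=\BZ\langle1\rangle,\qquad \Lambda_1=\BZ\langle1,z_1,\dots,z_r\rangle,\qquad\Lambda_p=\Ee\quad(p\ge2).$$
So $N_0=\BZ$, the group $N_1$ has basis $z_2-z_1,\dots,z_r-z_1$, and the other $N_p$ vanish.
This is the cohomology of $\BP\Hh(v)$, a projective line with $r$ points removed, and it agrees with $\pi_v(q)=q-(r-1)q^2$.
The group $\HFL^-(L,v)$ is $\BF$ in degree $-2$ and $\BF^{r-1}$ in degree $-3$.
For $r=2$ this matches the direct computation for the Hopf link in \cite{GN15}.

\end{document}
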